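# Quantum supersymmetric Toda–mKdV hierarchies: convergence of the monodromy matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum monodromy matrix of a Toda–mKdV hierarchy is a formal series in the spectral parameter, and in the supersymmetric case its ordered integrals diverge. We prove that, once these integrals are continued analytically, the series defines an entire function. This holds for every affine Lie (super)algebra, simple root system and finite-dimensional auxiliary space, with the coupling in an explicit half-plane minus a discrete set. We bound the order of growth. Under a nondegeneracy condition, the bound is attained for almost every coupling and the half-plane cannot be enlarged. The transfer matrices commute, and they are supersymmetric when all simple roots are fermionic. The KdV, super-KdV and SUSY N=1 KdV hierarchies serve as examples.

## 1. Introduction

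Bazhanov, Lukyanov and Zamolodchikov quantized the KdV monodromy matrix as a path-ordered exponential of vertex operators [1–3]. Its relation to the universal R-matrix was established in [3,4]. Kulish and Zeitlin [5] extended the construction to all affine superalgebras. They obtained commuting transfer matrices, which are supersymmetric for purely fermionic root systems. Further models were treated in [6–8].

These constructions produce formal series in the spectral parameter $\lambda$, whereas the Bethe ansatz and the functional relations require entire functions. For KdV with $0<\beta^2<1/2$ the transfer matrices were proved to be entire in [3, Appendix B], using the Coulomb gas results of [9]. That argument needs absolutely convergent ordered integrals. For $1/2<\beta^2<1$ the coefficients were defined by analytic continuation in [2], where the singular couplings and the expected growth exponent also appear. We know of no published proof that the continued operator series converges. For SUSY N=1 KdV the ordered integrals diverge at every nonzero coupling, which is why [5] speaks of a "quantum P-exponential".

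Two related problems have been solved. Integrals of this kind with a fixed number of points have been continued analytically [11,12]. The boundary sine-Gordon model has been renormalized in its whole subcritical range [10], by probabilistic methods for a scalar field with positive covariance. Here we need estimates uniform in the number of points, with matrix ordering, fermions and an indefinite metric.

In this paper we prove that the coefficient of $\lambda^n$ in any matrix element of the monodromy matrix is bounded by
$$C^{n+1}(n!)^{-\operatorname{Re}d}.$$
Here $1-d$ is the mean conformal dimension of the vertex operators, weighted by the coefficients of the null root. The bound holds whenever $\operatorname{Re}d>0$, apart from a discrete set of couplings (Theorem 1). We then show that the exponent and the domain are optimal (Theorem 2), and prove commutativity and supersymmetry for the resulting entire functions (Theorem 3). We do not treat renormalization at the exceptional couplings, Q-operators, or the asymptotic expansion at large $\lambda$.

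The proof uses several classical tools: sector decomposition and analytic regularization [13], the rewriting of an ordered Coulomb gas as a chain with inverse-square interaction [14], and Hadamard's inequality for fermions [15]. The new step is a uniform estimate of the integrand on sectors whose small clusters have been moved into the complex domain.

Sections 7 and 8 contain the examples. The Appendix identifies our series with the one defined in [5].

## 2. Toda–mKdV hierarchies and vertex operators

Fix a symmetrizable affine Lie superalgebra, twisted or untwisted, and any system of simple roots. Ordinary affine Lie algebras are included. Let $b_{ij}$ be the symmetrized Cartan matrix and $f_i\in\{0,1\}$ the parities, $i=0,\dots,r$.

We realize the simple roots modulo the null root as vectors $\alpha_i$ in a finite-dimensional complex space $\mathfrak h$ with a nondegenerate symmetric form. Thus $(\alpha_i,\alpha_j)=b_{ij}$, and the only linear relation is $\sum\delta_i\alpha_i=0$, with positive integers $\delta_i$. For $sl(n|n)^{(1)}$ one takes the Cartan subalgebra of $gl(n|n)$.

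The coupling $\kappa\in\mathbb C$ equals $\beta^2/2$ in the notation of [5], and $q=e^{i\pi\kappa}$. Put
$$d_i(\kappa)=1-\frac{f_i}{2}-\frac{\kappa b_{ii}}{2},\qquad d(\kappa)=\frac{\sum\delta_id_i(\kappa)}{\sum\delta_i},\qquad \Omega=\{\kappa:\operatorname{Re}d(\kappa)>0\}. \tag{1}$$
The set $\Omega$ is a half-plane containing $0$, or the whole plane.

The free field modes depend linearly on $x\in\mathfrak h$ and satisfy
$$[a_m(x),a_n(y)]=\kappa m(x,y)\delta_{m+n,0},\qquad \{\xi_m(x),\xi_n(y)\}=\kappa(x,y)\delta_{m+n,0}.$$
The fermionic modes are integer in the Ramond (R) sector and half-integer in the Neveu–Schwarz (NS) sector. The Fock space $\mathcal F_p$, $p\in\mathfrak h$, is freely generated from a vacuum $|0\rangle$ by the negative modes. It is graded by the level operator $\mathsf N$, and the momentum $P$ acts on it as $p$.

In the R sector we tensor $\mathcal F_p$ with $\bigwedge\mathfrak h$ and set $\xi_0(x)=x\wedge{}+\frac\kappa2\iota_x$. For $\kappa\neq0$ this is the regular Clifford module, so it contains every irreducible one.

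The vertex operators $\mathcal F_p\to\mathcal F_{p-\kappa\alpha}$ are
$$W^B_\alpha(u)=e^{-iu[(\alpha,p)-\kappa(\alpha,\alpha)/2]}\exp\Big(-\sum_{m>0}\frac{a_{-m}(\alpha)}{m}e^{imu}\Big)\exp\Big(\sum_{m>0}\frac{a_m(\alpha)}{m}e^{-imu}\Big),$$
$$W^F_\alpha(u)=e^{i\pi/4}\sum_m\xi_m(\alpha)e^{-imu}\;W^B_\alpha(u).$$
Let $W_i$ be $W^B_{\alpha_i}$ or $W^F_{\alpha_i}$ according to the parity. Then
$$W_i(u)W_j(u')=(-1)^{f_if_j}q^{b_{ij}}W_j(u')W_i(u),\qquad 0<u-u'<2\pi. \tag{2}$$

For a word $w=(i_1,\dots,i_n)$ write $\gamma_a=\alpha_{i_a}$ and $\gamma=\sum\gamma_a$. Put $E(u)=2\sin(u/2)$. Let $v$ be a vector and $v'$ a covector of finite level. For $u_1>\dots>u_n>u_1-2\pi$, Wick's theorem gives
$$\langle v'|W_{i_1}(u_1)\cdots W_{i_n}(u_n)|v\rangle=\prod_{a<b}E(u_a-u_b)^{\kappa(\gamma_a,\gamma_b)}\sum_XF_X(u)\operatorname*{Pf}_{a,b\in X}\frac{\kappa(\gamma_a,\gamma_b)\,c(u_a-u_b)}{E(u_a-u_b)}. \tag{3}$$
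Here $c=1$ in the NS sector and $c(u)=\cos(u/2)$ in the R sector. The set $X$ consists of all fermionic positions except for a number bounded in terms of $v,v'$.

The function $F_X$ is the product of
$$\exp\Big(\frac{i\pi\kappa}{4}\Big[(\gamma,\gamma)-\sum_a(\gamma_a,\gamma_a)\Big]-i\sum_au_a(\gamma_a,p-\kappa\gamma/2)\Big) \tag{4}$$
and a matrix element of a normally ordered product. The latter is a polynomial of bounded degree in finitely many sums $\sum_a\gamma_ae^{imu_a}$ and in the Fourier exponentials of the omitted fermions. So $F_X$ is entire, and $\sum_X|F_X|\le C^{n+1}$ when $\gamma$, $\kappa$, $p$ and the complex variables $u_a$ are bounded.

An *auxiliary space* is a finite-dimensional superspace $V$, graded by weights $\mu\in\mathfrak h$, with operators $e_i$ of parity $f_i$ and weight $\alpha_i$. The weights are fixed, and the matrices $e_i$ are entire in $\kappa$. The operator $(x,H)$ acts on weight $\mu$ as $(x,\mu)$. Evaluation representations are the main examples, but Theorem 1 uses no relations among the $e_i$.

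Call a word *admissible* if there are weights $\mu_0,\dots,\mu_n$ of $V$ with $\mu_{a-1}-\mu_a=\gamma_a$. For all other words $e_{i_1}\cdots e_{i_n}=0$. For large $\operatorname{Re}s$ define
$$\bar{\mathbf L}_n(s)=\sum_{w}\int_{2\pi>u_1>\dots>u_n>0}W_{i_1}(u_1)e_{i_1}\cdots W_{i_n}(u_n)e_{i_n}\;\Pi_s(u)\,du,\qquad \Pi_s=\prod_{a<b}E(u_a-u_b)^s. \tag{5}$$
Tensor products are graded, and all integrals are understood through matrix elements. Let $\bar{\mathbf L}_n$ be the continuation of (5) to $s=0$. The quantum P-exponential, the monodromy matrix and the transfer matrix are
$$\bar{\mathbf L}(\lambda)=\sum_{n\ge0}\lambda^n\bar{\mathbf L}_n,\qquad \mathbf M(\lambda)=Z\bar{\mathbf L}(\lambda),\qquad \mathbf t(\lambda)=\operatorname{str}_V\mathbf M(\lambda).$$
In the R sector $Z=e^{2\pi i(P,H)}$. In the NS sector $Z$ also includes the parity operator of $V$.

To describe the exceptional couplings, take $\nu\in\mathbb Z_{\ge0}^{r+1}$ and put $|\nu|=\sum\nu_i$, $\gamma(\nu)=\sum\nu_i\alpha_i$ and
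$$B(\nu)=\tfrac12\Big[(\gamma(\nu),\gamma(\nu))-\sum\nu_ib_{ii}\Big],\qquad \omega(\nu)=|\nu|-1-\Big\lfloor\tfrac12\sum\nu_if_i\Big\rfloor+\kappa B(\nu). \tag{6}$$
Let $\Gamma$ be the finite set of differences of weights of $V$. Define $\Sigma$ as the set of $\kappa\in\Omega\setminus\{0\}$ such that
$$\omega(\nu)\in\{0,-1,-2,\dots\}\quad\text{for some }\nu\text{ with }B(\nu)\neq0,\ \gamma(\nu)\in\Gamma+\Gamma.$$
Define $\Sigma_{\mathbf t}\subset\Sigma$ in the same way with $\gamma(\nu)\in\Gamma$.

If $\gamma(\nu)\in\Gamma+\Gamma$, then $\nu$ lies at bounded distance from the line spanned by $(\delta_i)$. Hence, locally uniformly in $\kappa$,
$$\sum\nu_id_i=|\nu|\,d+O(1),\qquad \omega(\nu)=|\nu|\,d+O(1). \tag{7}$$
On a compact subset of $\Omega$, only finitely many $\nu$ can therefore have $\operatorname{Re}\omega(\nu)\le0$. So $\Sigma$ has no accumulation point in $\Omega$. It is real if the $b_{ij}$ are real.

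**Theorem 1.** *For $\kappa\in\Omega\setminus(\Sigma\cup\{0\})$, the matrix elements of (5) continue meromorphically in $s$ and are regular at $s=0$. Their values there are holomorphic in $\kappa$ and extend holomorphically to $\kappa=0$. Given $p,v,v'$ and a compact subset of $\Omega\setminus\Sigma$, there is $C$ such that on this subset*
$$\|\langle v'|\bar{\mathbf L}_n|v\rangle\|\le C^{n+1}(n!)^{-\operatorname{Re}d(\kappa)}\qquad(n\ge0). \tag{8}$$
*Consequently the matrix elements of $\bar{\mathbf L}$, $\mathbf M$ and $\mathbf t$ are holomorphic on $(\Omega\setminus\Sigma)\times\mathbb C$ and are bounded by $C'\exp(C'|\lambda|^{1/\operatorname{Re}d(\kappa)})$. For $\mathbf t$ one may replace $\Sigma$ by $\Sigma_{\mathbf t}$.*

Sections 3 and 4 prove this away from $\kappa=0$. The point $\kappa=0$ is treated at the start of Section 5.

## 3. Analytic continuation of the quantum P-exponential

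We first consider integrals with independent exponents and an entire function $F$:
$$\int_{2\pi>u_1>\dots>u_n>0}F(u)\prod_{a<b}E(u_a-u_b)^{A_{ab}}\,du. \tag{9}$$

### Sectors

Add a marked point at $u=0$, with zero charge and zero exponents. The $N=n+1$ points divide the circle into $N$ gaps. Cut the circle at the largest gap $g_0$ and relabel the points $x_1<\dots<x_N$. Put $g_j=x_{j+1}-x_j$ for $1\le j\le n$, and $g_N=g_0$. In this section and the next, positions refer to this labelling. Each $u_a$ is a sum of gaps. Since $E(2\pi-x)=E(x)$, the singular factors in (9) are powers of $E(x_b-x_a)$ with $a<b$.

Arrange the gaps in a tree. Its root is $0$, whose only child is the largest of the other gaps. Removing this child leaves two intervals of gaps. Their largest gaps are its children, and so on.

The descendants of a node $j\ge1$, including $j$, form an interval $I_j$ of $m_j$ gaps. The gaps next to $I_j$ are ancestors of $j$. Let $J_j$ be the set of $m_j+1$ endpoints of the gaps in $I_j$. Every *arc*, meaning a set of cyclically consecutive gaps, contains a *top* node that is an ancestor of all its other nodes.

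A sector is specified by the root and the tree, so there are at most $N4^n$ sectors. Each is a unit cube in the coordinates $z_j=g_j/g_{\mathrm{parent}(j)}$, $1\le j\le n$. Let $y_j$ be the product of the $z$'s along the path from the root to $j$, with $y_0=1$, and put $Y=\sum_{j=0}^ny_j$. Then
$$g_j=\frac{2\pi y_j}{Y},\qquad du=\frac1{2\pi}\prod_{j=0}^ng_j\prod_{j=1}^n\frac{dz_j}{z_j}. \tag{10}$$

### Complex values of the coordinates

Fix an integer $m_0\ge1$ and put $\varepsilon=10^{-3}$, $\rho=\varepsilon/m_0$. Call a node $j\ge1$ *small* if $m_j\le m_0$, and *large* otherwise. Let $S$ be any set of small nodes. We allow complex $z_j$ with $0<|z_j|\le\rho$ for $j\in S$, and keep $0<z_j\le1$ for the other nodes. A hat denotes a quantity evaluated at the real point $(|z_j|)$.

**Lemma 1.** *For every arc $I$ with top node $o$,*
$$\Big|\sum_{k\in I}\frac{y_k}{y_o}-\sum_{k\in I}\frac{\hat y_k}{\hat y_o}\Big|\le4\varepsilon\sum_{k\in I}\frac{\hat y_k}{\hat y_o}. \tag{11}$$
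*If $I$ contains the root or has more than $m_0$ gaps, then $y_o=\hat y_o$. In that case (11) remains true when the two gaps next to $I$ are added to the sums with arbitrary weights in $[0,1]$.*

*Proof.* Call the maximal intervals among the $I_j$, $j\in S$, blocks. Call the gaps outside the blocks free. A free gap has $y_k=\hat y_k$. A block has at most $m_0$ gaps, and its neighbours are free. If $l$ is such a neighbour, then $\hat y_k\le\rho\hat y_l$ for all $k$ in the block.

Suppose $I$ contains a free gap. Then $o$ is free. From any non-free gap in $I$ or next to $I$, walk along $I$ towards a free gap of $I$. The first free gap reached lies in $I$ and is a neighbour of the block where the walk began. A free gap has at most two neighbouring blocks. So the non-free terms have total modulus at most $2m_0\rho=2\varepsilon$ times the sum of the free terms in $I$. This proves (11), with or without the added gaps.

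This case covers all arcs containing the root or more than $m_0$ gaps. If $I$ has no free gap, it lies in one block. Each of its at most $m_0$ ratios $y_k/y_o$ is then positive or of modulus at most $\rho$, and one of them equals $1$. Again (11) follows. ∎

In particular $|Y/\hat Y-1|\le4\varepsilon$. Write
$$E(x)=x(2\pi-x)e^{\chi(x)},$$
where $\chi$ is holomorphic and bounded within distance $1$ of $[0,2\pi]$. For $x=x_b-x_a$, both $x$ and $2\pi-x$ are sums over arcs, and the second arc contains the root. Lemma 1 therefore keeps $x$ in the domain of $\chi$.

It also shows that $\ell_{ab}=\log E(x_b-x_a)$ equals $\log y_o$ plus a function holomorphic in the discs $|z_j|\le\rho$, $j\in S$. Here $o$ is the top node between $a$ and $b$. A path in the tree meets at most $m_0$ small nodes. So, with $|\arg z_j|\le\pi$,
$$|\ell_{ab}-\hat\ell_{ab}|\le\pi m_0+\mathrm{const}. \tag{12}$$

### The continuation formula

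The density of (9) with respect to $\prod dz_j$ now has the form
$$\Psi(z)=\Psi_0(z)\prod_{j=1}^nz_j^{\omega_j-1},\qquad \omega_j=m_j+\sum_{a<b\in J_j}A_{ab}.$$
The function $\Psi_0$ is continuous on the closure of the region just described and holomorphic in the variables $z_j$, $j\in S$.

Split the integral over each small node at $\rho/2$. For $f(z)=\sum c_kz^k$, the part near zero is
$$\Phi_\omega f=\int_0^{\rho/2}z^{\omega-1}f(z)\,dz=\sum_{k\ge0}\frac{c_k(\rho/2)^{\omega+k}}{\omega+k}.$$
Cauchy's inequalities give
$$|\Phi_\omega f|\le(\rho/2)^{\operatorname{Re}\omega}\sum_{k\ge0}\frac{2^{-k}}{|\omega+k|}\;\max_{|z|=\rho}|f|. \tag{13}$$
The sector integral becomes
$$\sum_S\ \prod_{j\text{ large}}\int_0^1dz_j\,z_j^{\omega_j-1}\prod_{\substack{j\text{ small}\\ j\notin S}}\int_{\rho/2}^1dz_j\,z_j^{\omega_j-1}\ \prod_{j\in S}\Phi_{\omega_j}\ \Psi_0. \tag{14}$$
This continues it meromorphically to the convex region where $\operatorname{Re}\omega_j>0$ for all large nodes. Taking $m_0=n$ gives a continuation to all $A_{ab}$. Its only singularities come from the denominators $\omega_j+k$, with at most one denominator per node in each term.

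Apply this to (5), expanding the Pfaffians in (3) into pairings. Then $A_{ab}=\kappa(\gamma_a,\gamma_b)+s$, lowered by $1$ for paired points. The letters in $J_j$ form a segment of an admissible word, or the union of an initial and a final segment. Their multiplicity vector $\nu$ thus satisfies $\gamma(\nu)\in\Gamma+\Gamma$. At $s=0$ the number $\omega_j-\omega(\nu)$ is a nonnegative integer.

Let $\kappa\notin\Sigma\cup\{0\}$. If $B(\nu)\ne0$, no denominator vanishes, by the definition of $\Sigma$. If $B(\nu)=0$, then $\omega_j$ is an integer with
$$\omega_j\ge|J_j|-1-\lfloor|J_j|/2\rfloor.$$
It is positive unless $J_j$ consists of two paired fermions. In that case $(\gamma_a,\gamma_b)=B(\nu)=0$, so the pairing has coefficient zero and is absent.

Hence (5) is jointly holomorphic near $(\kappa,0)$. Only neutral words, those with $\gamma=0$, contribute to $\mathbf t$. For them $\gamma(\nu)\in\Gamma$, so $\Sigma_{\mathbf t}$ suffices here and in the next section.

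## 4. Convergence of the quantum P-exponential

Let $\kappa$ range over a compact subset of $\Omega\setminus(\Sigma\cup\{0\})$, and put $\sigma=\operatorname{Re}d(\kappa)$. By (7), $\operatorname{Re}\omega_j>0$ for all large nodes once $m_0$ is large enough, independently of $n$.

We use (14) at $s=0$, with the pairings summed back into Pfaffians. As the exponent of node $j$ we take $\omega(\nu)$, increased by $1$ if $J_j$ contains the marked point or consists of two fermions with orthogonal charges. The exponent of each pairing exceeds this by a nonnegative integer, so $\Psi_0$ is still holomorphic.

Only finitely many $\nu$ occur at small nodes. By (13), the sector integral is at most $C^N\max_S\sup|\Psi|$. The supremum is taken over
$$|z_j|=\rho\ \ (j\in S),\qquad \rho/2\le z_j\le1\ \ (j\text{ small},\ j\notin S),\qquad 0<z_j\le1\ \ (j\text{ large}). \tag{15}$$
There are at most $(r+1)^n$ words and $N4^n$ sectors, and $\|e_{i_1}\cdots e_{i_n}\|\le C^n$. So (8) will follow from
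$$|\Psi|\le C^NN^{-\sigma N}\quad\text{on the set (15)}. \tag{16}$$

**Lemma 2.** *On the set (15),*
$$|\Psi|\le C^N\prod_{j=0}^n\hat g_j^{\,\sigma}\prod_{j=1}^n|z_j|^{-K}. \tag{17}$$
*The constants $C$ and $K$ do not depend on $n$, the admissible word, the sector or $S$. Moreover, $K$ does not depend on $m_0$.*

*Proof.* Put $T=\sum_j\log(1/|z_j|)$ and $\tau_a=|\log(\hat g_a/\hat g_{a-1})|$ for $1\le a\le N$. The variable $z_k$ enters $g_a/g_{a-1}$ only when exactly one of these two gaps lies in $I_k$. This happens for two values of $a$. Also $2\pi/N\le\hat g_0\le2\pi$. Therefore
$$\sum_a\tau_a\le2T,\qquad |\log\hat g_a|\le T+\log(2\pi N). \tag{18}$$
We write $\mathcal O$ for any quantity bounded in modulus by $CN+KT$, with $K$ independent of $m_0$.

*The bosonic factor.* Put $Q_{ab}=\frac12(\gamma_a+\dots+\gamma_b,\gamma_a+\dots+\gamma_b)$, with $Q_{a+1,a}=0$. These numbers are bounded, by admissibility. For $a<b$,
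$$(\gamma_a,\gamma_b)=Q_{ab}-Q_{a+1,b}-Q_{a,b-1}+Q_{a+1,b-1}.$$
Set $\ell_{ab}=0$ unless $1\le a<b\le N$. Summation by parts gives
$$\sum_{a<b}(\gamma_a,\gamma_b)\ell_{ab}=\sum_{a\le b}Q_{ab}D_{ab},\qquad D_{ab}=\ell_{ab}-\ell_{a-1,b}-\ell_{a,b+1}+\ell_{a-1,b+1}. \tag{19}$$

We first estimate the real quantities $\hat D_{ab}$. For $a<b<N$, the arc from $a$ to $b$ contains gap $b-1$, and the arc from $b+1$ round to $a$ contains gap $b+1$. Using $E(x)=x(2\pi-x)e^{\chi(x)}$ we get
$$|\hat\ell_{a,b+1}-\hat\ell_{ab}|\le\mathrm{const}+\tau_b+\tau_{b+1}.$$
The analogous bound holds in the first index. Since $\hat g_a\le\pi$ for $1\le a\le n$, we also have $\hat\ell_{a,a+1}=\log\hat g_a+O(1)$. Together with (18), these give
$$\sum_a|\hat D_{aa}+\log\hat g_a|=\mathcal O,\qquad \sum_{1<b<N}|\hat D_{1b}|+\sum_{1<a<N}|\hat D_{aN}|+|\hat D_{1N}|=\mathcal O.$$

For the remaining pairs, $1<a<b<N$, the identity $(\log E)''=-E^{-2}$ yields
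$$-\hat D_{ab}=\int_{\text{gap }a-1}dx\int_{\text{gap }b}\frac{dx'}{E(x'-x)^2}>0. \tag{20}$$
Fix $j=a-1$ and sum over $b$. The point $x'$ avoids the gaps $j-1$, $j$ and $j+1$. A primitive of $E^{-2}$ is $-\frac12\cot(x/2)$, and $\frac12\cot(x/2)\le1/x$ on $(0,2\pi)$. The sum is therefore at most
$$\log\Big(1+\frac{\hat g_j}{\hat g_{j-1}}\Big)+\log\Big(1+\frac{\hat g_j}{\hat g_{j+1}}\Big)\le2\log2+\tau_j+\tau_{j+1}.$$
So the sum of all the terms (20) is $\mathcal O$.

Now pass to complex $z$. There are $O(m_0N)$ pairs with $a=1$, $b=N$ or $b-a\le m_0$. By (12), replacing $\hat D_{ab}$ by $D_{ab}$ in these terms costs at most $CN$.

For any other pair, the second part of Lemma 1 applies to both arcs separating the gaps $a-1$ and $b$. Put
$$x=x_b-x_a+\eta g_{a-1}+\eta'g_b,\qquad 0\le\eta,\eta'\le1.$$
Then $x/\hat x$ and $(2\pi-x)/(2\pi-\hat x)$ lie within $9\varepsilon$ of $1$. All four logarithms in $D_{ab}$ thus belong to the same branch, and
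$$D_{ab}=-g_{a-1}g_b\int_0^1\!\!\int_0^1E(x)^{-2}\,d\eta\,d\eta'.$$
Comparison with (20) bounds $|D_{ab}|$ by an absolute constant times $|\hat D_{ab}|$. We conclude from (19) that
$$\sum_{a<b}(\gamma_a,\gamma_b)\ell_{ab}=-\frac12\sum_a(\gamma_a,\gamma_a)\log\hat g_a+\mathcal O. \tag{21}$$

*The fermionic factor.* Let $h_a=\min(\hat g_{a-1},\hat g_a)$, and let $r_{ab}$ be the distance on the circle between the real points $a$ and $b$. By (12), the entries of the Pfaffians in (3) are bounded by $C/r_{ab}$.

The intervals of length $h_b$ centred at the points $b$ are disjoint. Every point of the $b$-th interval is within $\frac32r_{ab}$ of the point $a$. Hence
$$\sum_{b\ne a}\frac{h_ah_b}{r_{ab}^2}\le\frac94\,h_a\cdot2\int_{h_a/2}^\infty\frac{dx}{x^2}=9.$$
Multiply the $(a,b)$ entry by $(h_ah_b)^{1/2}$. The rows of the resulting matrix have bounded Euclidean norm. Hadamard's inequality and $\mathrm{Pf}^2=\det$ give
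$$|\mathrm{Pf}|\le C^N\prod_{a\in X}h_a^{-1/2}\le e^{\mathcal O}\prod_{a\text{ fermionic}}\hat g_a^{-1/2}. \tag{22}$$

*The product.* Combining (10), (21), (22) and the bound on $F_X$, we obtain
$$\log|\Psi|\le\sum_{a=1}^N\operatorname{Re}d_{i_a}\log\hat g_a+\mathcal O,$$
where $d_{i_a}$ is read as $1$ at the marked point. By (7), the partial sums of $d_{i_a}-d$ are bounded. One more summation by parts, together with (18), replaces every $d_{i_a}$ by $d$ at the cost of $\mathcal O$. This is (17). ∎

It remains to absorb the factors $|z_j|^{-K}$. Since $K$ is independent of $m_0$, we may now fix $m_0$ so that also $m_0\ge K/\sigma$ on our compact set. Each small node contributes at most $(2/\rho)^K$.

Put $\tilde z_j=|z_j|$ for small nodes, and
$$\tilde z_j=z_j^{\,1-\epsilon_j},\qquad \epsilon_j=\frac{K}{\sigma m_j}<1,$$
for large nodes. Let $\tilde y_j$ and $\tilde Y$ be the corresponding quantities. The variable $z_j$ occurs in exactly $m_j$ of the $y_k$. So, by the inequality of arithmetic and geometric means,
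$$\prod_{j=0}^n\hat g_j^{\,\sigma}\prod_{j\text{ large}}z_j^{-K}=\prod_{j=0}^n\Big(\frac{2\pi\tilde y_j}{\hat Y}\Big)^\sigma\le\Big(\frac{2\pi\tilde Y}{N\hat Y}\Big)^{\sigma N}. \tag{23}$$

Let $\hat Y_j$ be the sum of $\hat y_k/\hat y_j$ over the descendants $k$ of $j$, including $j$. Define $\tilde Y_j$ likewise. Then $\hat Y_j=1+\sum_k|z_k|\hat Y_k$, where $k$ runs over the children of $j$, of which there are at most two. We have $\tilde Y_k\le m_k$, and $z^{1-\epsilon}\le z+\epsilon$ on $[0,1]$. Hence
$$\tilde Y_j=1+\sum_k\tilde z_k\tilde Y_k\le1+\frac{2K}{\sigma}+\sum_k|z_k|\tilde Y_k.$$
Induction from the leaves gives $\tilde Y_j\le(1+2K/\sigma)\hat Y_j$. At the root this bounds $\tilde Y/\hat Y$ in (23). Thus (16) holds, and (8) is proved away from $\kappa=0$.

## 5. Classical limit and the order of growth

Consider one pairing in (3), with $s=0$ and $\kappa$ near $0$. By Section 3, a denominator in (14) vanishes at $\kappa=0$ only when $J_j$ consists of two adjacent paired fermions. It then equals $\kappa(\gamma_a,\gamma_{a+1})$, which is exactly the factor that this pair contributes to the Pfaffian. So $\bar{\mathbf L}_n$ extends holomorphically to $\kappa=0$.

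The maximum principle, applied to $(n!)^{d(\kappa)}\langle v'|\bar{\mathbf L}_n|v\rangle$ on a small disc free of points of $\Sigma$, extends (8) to this point. This completes the proof of Theorem 1. ∎

We can also read off the vacuum matrix element at $\kappa=0$. Only pairings of adjacent points survive. For a pair with $b=(\gamma_a,\gamma_{a+1})\ne0$, the functional $\kappa b\,\Phi_{\kappa b}$ tends to evaluation at $z_j=0$. The sectors in which the paired gaps are leaves then reduce, once each, to the sectors with those gaps deleted.

So each pair merges into one point. That point carries $-e_ie_j$, with the sign coming from the graded tensor product. Put
$$\Lambda(\lambda)=\lambda\sum_{f_i=0}e_i-\lambda^2\sum_{\substack{f_i=f_j=1\\ b_{ij}\ne0}}e_ie_j,$$
with the $e_i$ taken at $\kappa=0$. By (4), $\langle0|\bar{\mathbf L}|0\rangle$ becomes the ordinary P-exponential of $e^{-iu(p,H)}\Lambda(\lambda)e^{iu(p,H)}$. Therefore
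$$e^{2\pi i(p,H)}\langle0|\bar{\mathbf L}(\lambda)|0\rangle\big|_{\kappa=0}=\exp2\pi\big(\Lambda(\lambda)+i(p,H)\big). \tag{24}$$
In a representation of the superalgebra, odd generators with $b_{ij}=0$ anticommute. The second sum in $\Lambda$ is then $(\sum_{f_i=1}e_i)^2$, in agreement with the classical L-operator of [5].

The classical limit forces the bounds of Theorem 1 to be exact. The argument is a subharmonicity argument of Hartogs type.

**Theorem 2.** *Let $g(\kappa,\lambda)$ be a scalar matrix element of $\mathbf M$ or $\mathbf t$ at fixed $p$. Suppose $g(0,\cdot)$ has order $1/d(0)$. Then:*

*(a) For almost every $\kappa\in\Omega$, with respect to area, $g(\kappa,\cdot)$ has order exactly $1/\operatorname{Re}d(\kappa)$.*

*(b) For no $\kappa_0\in\partial\Omega$ does $g$ extend holomorphically to a neighbourhood of $(\kappa_0,0)$.*

*If $\Lambda(1)$ is not nilpotent, the hypothesis holds for some entry of $\langle0|\mathbf M|0\rangle$ at every $p$. It also holds for $\langle0|\mathbf t|0\rangle$ at $p=0$ in the NS sector.*

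*Proof.* Write $g=\sum c_n(\kappa)\lambda^n$. For $n\ge2$ put
$$\varphi_n=\frac{\log|c_n|}{\log n!}+\operatorname{Re}d,\qquad \varphi=\limsup_n\varphi_n.$$
The $\varphi_n$ are subharmonic on $\Omega\setminus\Sigma$. By (8) they are locally uniformly bounded above, and $\varphi\le0$. By Fatou's lemma, $\varphi$ at the centre of a disc is at most its mean over the disc. The formula for the order in terms of Taylor coefficients shows that the order equals $1/\operatorname{Re}d(\kappa)$ exactly when $\varphi(\kappa)=0$.

If $\varphi(\kappa_1)=0$, then $\varphi=0$ almost everywhere on each closed disc in $\Omega\setminus\Sigma$ centred at $\kappa_1$. So the set of points near which $\varphi=0$ almost everywhere is both open and closed in $\Omega\setminus\Sigma$. It contains $0$, and $\Omega\setminus\Sigma$ is connected. This proves (a).

Suppose $g$ extends as in (b). Then the $c_n$ extend to a disc $U$ around $\kappa_0$, with $|c_n|\le C^{n+1}$ there. Hence $\varphi\le\min(0,\operatorname{Re}d)$ almost everywhere on $U$. By (a), some disc in $U$ crosses $\partial\Omega$ and has $\varphi=0$ at its centre. The mean of $\varphi$ over this disc is negative, a contradiction.

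For the last assertion, choose $x\in\mathfrak h$ with $(x,\alpha_i)=d_i(0)/d(0)-1$. This is compatible with the single relation among the $\alpha_i$. Conjugation by $\lambda^{(x,H)}$ takes $\Lambda(\lambda)$ to $\zeta\Lambda(1)$, where $\zeta=\lambda^{1/d(0)}$.

Let $\mu\ne0$ be an eigenvalue of $\Lambda(1)$ of largest modulus, and let $\zeta\to\infty$ with $\zeta\mu>0$. The matrix (24) then has an eigenvalue $e^{2\pi\zeta\mu+o(\zeta)}$, so one of its entries has order $1/d(0)$. At $p=0$ its trace is asymptotic to a positive multiple of $e^{2\pi\zeta\mu}$. This trace is $\langle0|\mathbf t|0\rangle$ in the NS sector. ∎

## 6. Commutativity and supersymmetry

The next statements were obtained for formal series in [5]. We follow the algebra of [3–5] and show that it survives the analytic continuation. Call an auxiliary space a *representation* if, for all $\kappa$ outside a countable set, the $e_i$ and the weights come from a level zero representation of the quantum affine superalgebra.

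**Theorem 3.** *Let $V,V'$ be representations, and let $\kappa\in\Omega$ lie outside their sets $\Sigma_{\mathbf t}$.*

*(a) The transfer matrices preserve the level, and $[\mathbf t_V(\lambda),\mathbf t_{V'}(\mu)]=0$ for all $\lambda,\mu\in\mathbb C$. Their eigenvalues on each level are entire functions of order at most $1/\operatorname{Re}d(\kappa)$.*

*(b) If all simple roots are fermionic and $\kappa\ne0$, then in the R sector $\mathbf t_V(\lambda)$ commutes with the supersymmetry generator.*

*Proof of (a).* Let $\mathcal T_V(u)$ be the integrand of the coefficient $\mathbf t_{V,n}$ of $\lambda^n$, without $\Pi_s$. Only neutral words with an even number of fermionic letters contribute. We claim that
$$\mathcal T_V(u_1,\dots,u_n)=\mathcal T_V(u_2,\dots,u_n,u_1-2\pi). \tag{25}$$
Indeed, rotating the word and shifting $u_1$ multiplies (4) by $e^{2\pi i(\gamma_1,p)}$. Moving $e_{i_1}$ through $Z$ gives the inverse factor. For a fermionic letter, the signs from the fields and from the supertrace cancel. In the NS sector the parity operator cancels the sign from antiperiodicity.

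Thus $\mathcal T_V\Pi_s$ is a function of $n$ unordered points on the circle. Under rotation by $\tau$, its matrix element from level $l$ to level $l'$ is multiplied by $e^{i(l'-l)\tau}$. So its integral $\mathbf t_{V,n}(s)$ preserves the level.

Let $v,v'$ have level $l$. For $0<\zeta<1$ and large $\operatorname{Re}s$, consider
$$\iint\langle v'|\mathcal T_V(u)\,\zeta^{\mathsf N}\,\mathcal T_{V'}(u')|v\rangle\;\Pi_s(u)\Pi_s(u')\prod_{a,b}\big(1-\zeta e^{i(u'_b-u_a)}\big)^{s'}du\,du', \tag{26}$$
with $n$ points $u$ and $n'$ points $u'$. By Wick's theorem, the only singular factors linking the two groups are powers of $1-\zeta e^{i(u'_b-u_a)}$. So we may integrate the series in $\zeta$ term by term.

The coefficient of $\zeta^m$ is multiplied by $e^{i(l-m)\tau}$ when the points $u$ are rotated by $\tau$. Hence (26) equals $\zeta^l\,\Xi(s,s')$, where $\Xi$ is a polynomial in $s'$ and
$$\Xi(s,0)=\langle v'|\mathbf t_{V,n}(s)\,\mathbf t_{V',n'}(s)|v\rangle.$$

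When $\operatorname{Re}s'$ is also large, we may let $\zeta\to1$ under the integral. Split the domain according to the order of all the points. Reordering the fields by (2) produces the factor
$$q^{-\sum_{u_a<u'_b}(\gamma_a,\gamma'_b)}.$$
Since both words are neutral, the same factor results from the coproduct
$$\Delta(e_i)=e_i\otimes q^{(\alpha_i,H)}+1\otimes e_i.$$

So $\Xi(s,s')$ is a finite sum of integrals (9), for words admissible in $V\otimes V'$. Their integrands are those of the transfer matrix of $V\otimes V'$, multiplied by regulators that equal $1$ at $s=s'=0$. By Section 3, these integrals are jointly holomorphic near $(s,s')=(0,0)$ for generic $\kappa$. Setting $s'=0$ and then $s=0$ gives, coefficient by coefficient,
$$\mathbf t_V(\lambda)\,\mathbf t_{V'}(\mu)=\mathbf t_{V(\lambda)\otimes V'(\mu)}(1), \tag{27}$$
where $V(\lambda)$ denotes $V$ with $e_i$ replaced by $\lambda e_i$.

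The opposite product corresponds to $\Delta^{op}$. For generic $\kappa$, the universal R-matrix conjugates $\Delta$ into $\Delta^{op}$ and commutes with $Z\otimes Z$ (see the Appendix). The two supertraces therefore agree for each word, so the coefficients of $\mathbf t_V$ and $\mathbf t_{V'}$ commute.

By Theorem 1 this extends to all allowed $\kappa$, and the series may be summed. Each level is finite-dimensional, so the commuting family is triangular in a basis independent of $\lambda$. Its diagonal entries are matrix elements, to which Theorem 1 applies.

*Proof of (b).* Let $x_k,x^k$ be dual bases of $\mathfrak h$, and put $a_0(x)=(x,P)$. Normalize the supersymmetry generator as
$$G=-e^{i\pi/4}\kappa^{-1}\sum_{m,k}\xi_m(x_k)a_{-m}(x^k).$$
The mode relations give $G^2=i(\mathsf N+(P,P)/2\kappa)$ and
$$[G,W^B_\alpha]=W^F_\alpha,\qquad \{G,W^F_\alpha\}=\partial_uW^B_\alpha.$$
So $G$ acts on $\mathbb W_i=W^B_{\alpha_i}+\theta W^F_{\alpha_i}$ as $\partial_\theta-\theta\partial_u$. The sum of these operators over all points annihilates $u_a-u_b-\theta_a\theta_b$. Define
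$$\tilde{\mathbf t}_n(s)=\pm\sum_w\operatorname{str}(Ze_{i_1}\cdots e_{i_n})\int du\,d\theta\;\mathbb W_{i_1}(u_1,\theta_1)\cdots\mathbb W_{i_n}(u_n,\theta_n)\prod_{a<b}E(u_a-u_b-\theta_a\theta_b)^s.$$
The sign is chosen so that the term taking all the $\theta_a$ from the fields is $\mathbf t_{V,n}(s)$.

The commutator $[G,\tilde{\mathbf t}_n(s)]$ is the integral of a total derivative. For large $\operatorname{Re}s$ there are no boundary terms at collisions. The terms at $u_1=2\pi$ and $u_n=0$ cancel by the computation that proved (25). Hence $[G,\tilde{\mathbf t}_n(s)]=0$, and it remains to compare the two regulators at $s=0$.

Each term of $\tilde{\mathbf t}_n(s)-\mathbf t_{V,n}(s)$ is labelled by a nonempty set of disjoint pairs of positions. These positions carry $W^B$ instead of $W^F$, and each pair contributes $\pm\frac s2\cot\frac{u_a-u_b}{2}$. The exponents are therefore those considered in Section 3. A pole at $s=0$ can come only from an adjacent pair of this kind whose letters satisfy $b_{ij}=0$.

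Its residue involves $W^B_{\alpha_i}(u)W^B_{\alpha_j}(u)=W^B_{\alpha_i+\alpha_j}(u)$, which is symmetric in $i,j$. But $e_ie_j+e_je_i=0$ when $b_{ij}=0$. So for each such pair the residue cancels in the sum over words. Every additional term is thus $s$ times a regular function, and $\tilde{\mathbf t}_n(0)=\mathbf t_{V,n}$. ∎

## 7. Example 1: KdV and super-KdV hierarchies

For $A_1^{(1)}$ we have $\alpha_0=-\alpha_1$, $b_{11}=2$ and $d=1-\kappa$. Here $\kappa$ is the parameter called $\beta^2$ in [1–3]. For $\nu=(k,k+m)$ or $(k+m,k)$, formula (6) gives
$$\omega=2k(1-\kappa)+(m-1)(1+m\kappa).$$
In the interval $0<\kappa<1$, only $m=0$ produces exceptional points. So the transfer matrices of all spins, on all levels, are entire of order at most $1/(1-\kappa)$ for
$$0<\kappa<1,\qquad \kappa\ne1-\frac1{2k}\quad(k=1,2,\dots).$$
The excluded points are the singularities noted in [2]. This extends the theorem of [3] from central charge $c<-2$ to all nonexceptional $c<1$.

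For spin $1/2$ only $m\le1$ occurs, and these are all the points of $\Sigma_{\mathbf t}$ in $\operatorname{Re}\kappa<1$. The matrix $\Lambda(1)=e_0+e_1$ is not nilpotent, so Theorem 2 applies.

For super-KdV the algebra is $osp(1|2)^{(1)}$. The root $\alpha_1$ is fermionic with $b_{11}=1$, and $\alpha_0=-2\alpha_1$ is bosonic. Then
$$d_0=1-2\kappa,\qquad d_1=\frac{1-\kappa}{2},\qquad d=\frac23-\kappa.$$
The monodromy matrix is entire for $\operatorname{Re}\kappa<2/3$, outside a discrete real set. This includes $1/2<\kappa<2/3$, where $W_0$ itself has dimension greater than one.

In the three-dimensional representation, $\Lambda(1)=e_0-e_1^2$ exchanges the two extreme weight spaces and is not nilpotent. So the boundary $\operatorname{Re}\kappa=2/3$ cannot be crossed.

## 8. Example 2: SUSY N=1 KdV hierarchy

For $C(2)^{(2)}$ both roots are fermionic, $\alpha_0=-\alpha_1$ and $b_{11}=1$. So $d=(1-\kappa)/2$. For $\nu=(k,k+m)$ or $(k+m,k)$,
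$$\omega=k(1-\kappa)+\Big\lceil\frac m2\Big\rceil-1+\frac{m(m-1)}2\,\kappa.$$
The two kinds of two-point cluster have $\omega=\kappa$ and $\omega=-\kappa$. This is why the ordered integrals cannot all converge at any nonzero coupling.

Theorem 1 nevertheless applies in $\operatorname{Re}\kappa<1$. In the notation $\beta^2=2\kappa$ of [5], the transfer matrices are entire of order at most $4/(2-\beta^2)$ for
$$0<\beta^2<2,\qquad \beta^2\ne2-\frac2k\quad(k=2,3,\dots).$$
By Theorem 3 they commute with each other and, in the R sector, with $G$.

Take the three-dimensional representation with basis $v_+,v_0,v_-$, where $v_0$ is odd. At $\kappa=0$, in terms of matrix units,
$$e_1=E_{+0}+E_{0-},\qquad e_0=E_{0+}+E_{-0}.$$
With $p_1=(p,\alpha_1)$, formula (24) gives
$$\langle0|\mathbf t(\lambda)|0\rangle\big|_{\kappa=0}=2e^{-2\pi\lambda^2}\cosh\Big(2\pi\sqrt{\lambda^4-p_1^2}\Big)\mp e^{-4\pi\lambda^2},$$
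with the upper sign in the R sector. This function has order $2=1/d(0)$ in the NS sector, and also in the R sector when $p_1\ne0$. In these cases Theorem 2 shows that the order is exactly $2/(1-\operatorname{Re}\kappa)$ for almost every coupling, and that the boundary $\operatorname{Re}\kappa=1$ cannot be crossed.

Finally, for the purely fermionic systems of $sl(n|n)^{(1)}$ and $D(2,1;\alpha)^{(1)}$ all simple roots are isotropic. Then $d=1/2$ and $\Omega=\mathbb C$. Their monodromy matrices are entire of order at most $2$ for every complex coupling outside a discrete set.

## Appendix. The universal R-matrix

We use the following facts for generic $q$; see [16] and, for the present conventions, [5]. The quantum affine superalgebra has a universal R-matrix $\mathbf R=\mathcal K\bar R$ satisfying $\mathbf R\Delta=\Delta^{op}\mathbf R$. Here $\mathcal K$ is an invertible Cartan factor, and
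$$\bar R=1+(q-q^{-1})\sum_i(1\otimes e_{-i})(e_i\otimes1)+\cdots$$
is an even series of total weight zero in the $e_i\otimes1$ and $1\otimes e_{-i}$. On $V(\lambda)\otimes V'(\mu)$, the element $\mathbf R$ is therefore an invertible formal power series in $\lambda/\mu$ that commutes with $Z\otimes Z$. This is all that Section 6 needs.

In [5] the quantum P-exponential is defined by substituting $(q-q^{-1})^{-1}\int_0^{2\pi}W_i(u)\,du$ for $1\otimes e_{-i}$ in $\bar R$. Expand each product of such integrals into ordered integrals by (2). We check, following the argument of [4,5], that the result is (5) at $s=0$.

The $n$-fold coproduct of $e_{-i}$ is a sum $\sum_{a=1}^ne^{(a)}_{-i}$. Its terms can be numbered so that
$$e^{(a)}_{-i}e^{(b)}_{-j}=(-1)^{f_if_j}q^{b_{ij}}e^{(b)}_{-j}e^{(a)}_{-i}\qquad(a<b).$$
These are the relations (2) for $u_a>u_b$. So the coefficient of an ordered integral is $(q-q^{-1})^{-n}$ times the coefficient of the corresponding monomial $e^{(1)}_{-i_1}\cdots e^{(n)}_{-i_n}$ in the iterated coproduct.

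The identity $(1\otimes\Delta)\mathbf R=\mathbf R^{13}\mathbf R^{12}$ gives
$$\bar R\Big(\sum_ae^{(a)}\Big)=\bar R(e^{(1)})\cdots\bar R(e^{(n)}).$$
Its multilinear part is the product of the first-order terms, which yields exactly the sum over words in (5). Thus $\bar{\mathbf L}(\lambda)$ is the quantum P-exponential of [5], with each ordered integral defined by analytic continuation.
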